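# Resolving the fine structure of Wigner molecules in harmonic traps with twisted light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order quadrupole response of $N$ strongly correlated particles in a harmonic trap to a twisted-light pulse. Two-electron simulations have shown that peaks of this response merge as correlation grows. For a one-dimensional trap we derive the limiting spectrum for every $N$ and every topological charge, and then resolve the merged peak. With Coulomb repulsion and charge one it is a doublet with splitting $\hbar/6I$ and amplitude ratio $5:1$ for every $N$, where $I$ is the moment of inertia of the Wigner molecule. Under a nonresonance condition we also obtain the satellite lines in closed form for all charges, in one and two dimensions. The results are asymptotically exact at strong correlation and extend to other inverse-power repulsions.

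---

Beams of twisted light (TL) carry orbital angular momentum and vary strongly in space around their phase singularity [1]. They can therefore drive transitions that a uniform field leaves dark [2]. This matters in harmonic traps, where the Generalized Kohn Theorem confines the action of a uniform field to the center of mass (CM) [3].

Fuks, Quinteiro, Appel and Tamborenea [4] proposed TL as a probe of correlation in such traps. For two electrons on a line they found numerically that the second-order quadrupole peaks $\omega^q_{02},\omega^q_{24},\dots$ merge at $\sqrt3\,\omega_0$ as the trap frequency $\omega_0$ decreases. They expected their findings to hold for any particle number, and the response of a planar trap to reveal the moment of inertia. Later work gives closed-form TL spectra for two electrons with inverse-square repulsion, with a semi-analytic extension to three [5].

The frequency $\sqrt3\,\omega_0$ belongs to the classical breathing mode, which exists for every $N$ [6,7]. Sum rules bound its lowest quantum transition [8] but do not give the separation of the merging peaks. Anharmonic corrections are known for two particles [9,10]. For longer chains the cubic couplings of the breathing mode are known to be diagonal in the other modes [11], and anharmonic effects have been evaluated numerically [12]. Here we derive the fine structure for general $N$ and use it to address both expectations of Ref. [4].

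We consider $N\ge2$ particles, of any spin and statistics, on a line or in a plane:
$$
H_0=\sum_i\Big(\frac{\mathbf p_i^2}{2m}+\frac{m\omega_0^2}{2}\mathbf r_i^2\Big)+\sum_{i<j}\frac{g}{|\mathbf r_i-\mathbf r_j|^{s}},\qquad g,s>0. \tag{1}
$$
We leave out $s=2$, where the breathing levels are exactly equidistant [13]. The configuration $\bar{\mathbf r}_i$ of least potential energy is the Wigner molecule. It defines
$$
I=m\sum_i\bar{\mathbf r}_i^{\,2},\qquad \epsilon=\eta^2=\frac{\hbar}{I\omega_0}. \tag{2}
$$
Strong correlation means $\epsilon\to0$ at fixed $N$. For Coulomb repulsion ($s=1$), $\epsilon\propto\omega_0^{1/3}$.

We measure length, time and energy in units of $\sqrt{I/m}$, $1/\omega_0$ and $\hbar\omega_0$, and collect all coordinates in a vector $\mathbf x$. Up to a constant the Hamiltonian becomes
$$
h=T+\frac{U-U_{\min}}{\epsilon},\qquad T=-\frac\epsilon2\nabla^2,\qquad U=\frac{|\mathbf x|^2}{2}+V(\mathbf x). \tag{3}
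$$
Here $V$ is homogeneous of degree $-s$ and independent of $\epsilon$. At the minimum, $|\bar{\mathbf x}|=1$ and $V(\bar{\mathbf x})=1/s$. We label the vibrational modes by $j$ and their frequencies by $\omega_j$. The breathing mode, $j=b$, points along $\bar{\mathbf x}$ and has frequency $\nu=\sqrt{s+2}$. The others, $j=a$, will be called shape modes. They include the CM, with $\omega_a=1$.

Near the beam axis, TL of topological charge $l\ge1$ couples to [4,14]
$$
F=\mathrm{Re}\sum_i z_i^{\,l+1},
$$
where $z_i=x_i+iy_i$ in the plane and $z_i=x_i$ on the line. As in Ref. [4], the pulse is a kick $e^{-i\kappa F}$ applied to the ground state $\psi_0$. We observe $Q=|\mathbf x|^2$. The coefficient of $\kappa^2$ in $\langle Q(t)\rangle$ is
$$
S(t)=\langle\delta F\,\delta Q(t)\,\delta F\rangle-\mathrm{Re}\,\langle\delta F^2\,\delta Q(t)\rangle, \tag{4}
$$
where $\delta$ subtracts the mean in $\psi_0$. In a planar state of definite angular momentum, $S$ is twice the second-order response of $\sum_i x_i^2$, because $F^2$ cannot transfer two units of angular momentum.

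To state the results, let $f_j$ be the derivative of $F$ at $\bar{\mathbf x}$ along the unit vector of mode $j$, and define
$$
\gamma=\frac{(s+1)(2-s)}{12},\qquad
K(\omega)=\frac{(2-s)\,\nu\,\omega\,(\omega^2-1)}{2(4\omega^2-\nu^2)},\qquad
\Omega=\nu+\epsilon\Big[\gamma+\frac12\sum_aK(\omega_a)\Big], \tag{5}
$$
$$
P_j=\frac1{\omega_j}\Big(\frac l\nu-\frac{\omega_j^2-1}{2\omega_j+\nu}\Big),\qquad
W_j=\frac{2-s}{2(4\omega_j^2-\nu^2)}. \tag{6}
$$
We call the molecule *nonresonant* if $\nu$ is a simple frequency and no sum of one or two mode frequencies equals a sum of mode frequencies with different terms, repetitions allowed. For each $N$ this is a finite check.

**Table I.** Lines of the second-order response, $S(t)=\epsilon^2\sum(\text{amplitude})\cos(\text{frequency}\times t)+O(\epsilon^{5/2})$. For degenerate modes the last row gives the total amplitude of a group of lines.

| Line | Frequency | Amplitude |
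|---|---|---|
| static | $0$ | $\frac12\sum_jf_j^2$ |
| fundamental | $\Omega$ | $-\sum_jf_j^2\,(\frac12+P_j-W_j)$ |
| breathing satellite | $\Omega+\epsilon\gamma$ | $f_b^2P_b$ |
| shape satellites | $\Omega+\epsilon K(\omega_a)$ | $f_a^2P_a$ |
| overtones | $2\omega_j+O(\epsilon)$ | $-f_j^2W_j$ |

We prove four statements. "Long times" means $|t|\le\tau/\epsilon$ for any fixed $\tau$, which suffices to resolve the satellites.

i) On a line, for every $N$, there is a ladder of levels $E_n$ starting at the ground state such that, for each fixed $n$,
$$
E_{n+1}-E_n=\Omega+n\gamma\epsilon+O(\epsilon^{3/2}). \tag{7}
$$
For Coulomb repulsion, successive transition frequencies thus differ asymptotically by $\hbar/6I$ in physical units.

ii) On a line, for every $N$, Table I holds at long times for $l=1$. Only $f_b=2$ is then nonzero, and for Coulomb repulsion
$$
\frac{S(t)}{\epsilon^2}=2-\frac{20}9\cos\Omega t+\frac49\cos\Big(\Omega+\frac\epsilon6\Big)t-\frac29\cos\Big(2\Omega+\frac\epsilon6\Big)t+O(\epsilon^{1/2}). \tag{8}
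$$
For a strong $l=1$ kick, with $\bar n=2\epsilon\kappa^2/\nu$ held fixed, the full response at long times is
$$
\langle\delta Q(t)\rangle=-\frac{4\epsilon\kappa}{\nu}\,e^{-\bar n(1-\cos\gamma\epsilon t)}\sin(\Omega t+\bar n\sin\gamma\epsilon t)+o(\eta). \tag{9}
$$
This has the form of a Kerr-oscillator revival [15], with period $12\pi I/\hbar$ for Coulomb repulsion.

iii) On a line, for every $N$ and $l$, Table I holds at bounded times, where the shifts of order $\epsilon$ can be dropped. If the molecule is nonresonant, it holds at long times.

iv) In the plane, suppose that the minimum is unique up to rotations, reflections and permutations, that rotation is its only zero mode, and that it is nonresonant. Let $\psi_0$ be a phonon-free eigenstate of fixed angular momentum $L$. Then at long times the lines near $\nu$, other than those at $\Omega+O(\epsilon^2)$, are the satellites of Table I, with $f_j^2$ averaged over the orientation of the molecule.

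We begin with the classical fact that makes i) and ii) unconditional: on a line, every internal shape mode has $\omega_a>\nu$. The argument adapts one due to Conley for collinear central configurations [16]. For each ordering of the particles $U$ is strictly convex and diverges at the boundary, so it has one minimum, which is reflection symmetric. The Hessian there is $1+(s+1)\mathcal L$, where
$$
(\mathcal Lv)_i=\sum_{k\ne i}w_{ik}(v_i-v_k),\qquad w_{ik}\propto|\bar x_i-\bar x_k|^{-s-2},
$$
and force balance reads $\mathcal L\bar{\mathbf x}=\bar{\mathbf x}$.

Since $\mathcal L$ annihilates the CM mode, it induces a matrix on the differences $v_{i+1}-v_i$. Apply $\mathcal L$ to the step with $v_i=0$ for $i\le p$ and $v_i=1$ for $i>p$. The result is $-\sum_{k>p}w_{ik}$ for $i\le p$ and $\sum_{k\le p}w_{ik}$ for $i>p$. Both expressions decrease strictly with $i$, so the induced matrix has negative off-diagonal entries. The gaps $\bar x_{i+1}-\bar x_i$ form a positive eigenvector with eigenvalue 1. By the Perron–Frobenius theorem this eigenvalue is simple and the smallest, which proves the claim.

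Next we separate size from shape with the hyperradius $r=|\mathbf x|$, as is done for trapped Fermi gases [13,17]. After absorbing the volume element into the wavefunction, homogeneity of $V$ gives exactly
$$
h=-\frac\epsilon2\partial_r^2+\frac1\epsilon\Big(\frac{r^2-1}2+\frac{r^{-s}-1}s\Big)+\frac A{r^2}+\frac B{r^s}. \tag{10}
$$
The operators $A=\frac\epsilon2(-\Delta+\text{const})$ and $B=(V-1/s)/\epsilon$ act on the unit sphere. Setting $r=1+\eta u$,
$$
h=\tfrac12(-\partial_u^2+\nu^2u^2)+G+\eta(\alpha u^3-uD)+\eta^2(\beta u^4+u^2D')+\dots, \tag{11}
$$
with
$$
G=A+B,\qquad D=2A+sB,\qquad D'=3A+\tfrac{s(s+1)}2B,
$$
$$
\alpha=-\tfrac16(s+1)\nu^2,\qquad \beta=\tfrac1{24}(s+1)(s+3)\nu^2 .
$$

Let $\eta\theta_a$ be normal coordinates on the sphere around $\bar{\mathbf x}$. Expand $G=G_0+\eta G_1+\dots$, and likewise $D$ and $D'$. The Hamiltonian is unchanged when $\eta$, $u$ and $\theta$ all change sign, so its $\eta^k$ term changes the phonon number by an integer of the same parity as $k$. With ladder operators $c_j$ and occupations $n=c_b^\dagger c_b$, $m_a=c_a^\dagger c_a$,
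$$
G_0=\sum_a\omega_a(m_a+\tfrac12),\qquad
D_0=\frac{\nu^2}2G_0-\frac{2-s}4\sum_a\omega_a(c_a^2+c_a^{\dagger2}). \tag{12}
$$

Consider a harmonic level in which all states have the same number of phonons of each frequency. In a nonresonant molecule this covers every level with at most two phonons. Odd orders of degenerate perturbation theory vanish by parity, and the order $\epsilon$ has four parts.

First, the terms $\alpha u^3$ and $\beta u^4$ give the usual anharmonic shift. Up to a constant it is
$$
\Big(\frac{3\beta}{2\nu^2}-\frac{15\alpha^2}{4\nu^4}\Big)n(n+1)=\frac\gamma2\,n(n+1).
$$

Second, $u^2D'_0$ contributes $\frac14(s^2+s+6)G_0\langle u^2\rangle$, with $\langle u^2\rangle=(n+\frac12)/\nu$. The first term of $D_0$ displaces $u$ by $\eta G_0/2$, and through $\alpha u^3$ this contributes $\frac32\alpha G_0\langle u^2\rangle$. The sum is $(2-s)G_0(n+\frac12)/2\nu$.

Third, let $\Pi=\sum c_a^2$, summed over the modes of one frequency $\omega$. The second term of $D_0$ gives
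$$
\frac{(2-s)^2\omega^2}{32\nu}\Big[\Pi\Pi^\dagger\Big(\frac n{\nu-2\omega}-\frac{n+1}{\nu+2\omega}\Big)+\Pi^\dagger\Pi\Big(\frac n{\nu+2\omega}+\frac{n+1}{2\omega-\nu}\Big)\Big].
$$
Since $[\Pi,\Pi^\dagger]=4\sum(m_a+\frac12)$, the coefficient of $n(m_a+\frac12)$ is $-(2-s)^2\omega^3/[2\nu(4\omega^2-\nu^2)]$.

Fourth, $G_1$ at second order and $G_2$ at first order act on the shape variables alone. All remaining terms lead out of the level.

Now
$$
\frac{(2-s)\omega}{2\nu}-\frac{(2-s)^2\omega^3}{2\nu(4\omega^2-\nu^2)}=K(\omega),
$$
so the level is shifted by $\epsilon h_{\rm eff}+O(\epsilon^2)$, where
$$
h_{\rm eff}=\frac\gamma2\,n(n+1)+n\sum_aK(\omega_a)\big(m_a+\tfrac12\big)+M. \tag{13}
$$
The matrix $M$ contains all the cubic and quartic force constants of the shape. It is independent of $n$, so it cancels from every breathing transition. This is why the molecule enters the fine structure only through $I$ and its harmonic frequencies.

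On a line, the states $|n,0\rangle$ with no shape phonons need no nonresonance assumption. Separate the CM exactly and build $r$ from the internal coordinates. This leaves Eq. (5) unchanged, since $K(1)=0$. A state degenerate with $|n,0\rangle$ has $k$ fewer breathing phonons and $p$ shape phonons, and $\omega_a>\nu$ forces $k>p\ge1$.

No term of order $\eta$ reaches such a state. At order $\eta^2$, the term $u^2D_0'$ and the second order of $uD_0$ have $k\le2$ and even $p$, so they do not reach one either. The only remaining candidates combine $c_b^3$ with the $c_a^\dagger$ in $G_1$ ($k=3$, $p=1$) or with the $c_bc_a^{\dagger2}$ in $uD_0$ ($k=4$, $p=2$). In both cases the two vertices commute, and on resonance their two orderings have denominators $+3\nu$ and $-3\nu$, which cancel. The perturbation equations for $|n,0\rangle$ can therefore always be solved through order $\eta^2$, with the energy (13).

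To turn these series into statements about $h$, we use the harmonic approximation theorem [18]. For a confining potential with finitely many global minima, all nondegenerate, the eigenvalues of $h$ in a bounded interval converge, with multiplicity, to those of the oscillators at the minima. The eigenfunctions are exponentially small outside any fixed neighborhood of the minima, also after multiplication by polynomials. Away from the minima the proofs use only a lower bound on $U$, so the repulsive singularities are harmless.

Each term of our series is a polynomial times a Gaussian. Truncating the series and cutting it off smoothly around a minimum gives a state with residual $(h-E)\psi=O(\eta^k)$. This holds in the norm $\|\psi\|_h^2=\langle\psi,(h+1)\psi\rangle$, which the evolution conserves. For the ladder states $k=3$. For nonresonant levels $k$ is arbitrary, with $E$ a matrix if the level is degenerate. Three consequences follow.

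- There is an exact eigenvalue within $O(\eta^k)$ of $E$. On a line the $N!$ permuted copies of a state have disjoint supports and can be given any exchange symmetry. This proves i).
- The lowest group of levels is separated from the rest by a gap. Hence $\psi_0$ equals a combination of the vacuum series at the different minima, up to any power of $\eta$. These do not interfere, and it suffices to treat one minimum.
- By Duhamel's formula, $e^{-iht}\psi=e^{-iEt}\psi+O(\eta^k|t|)$.

Finally, $U-U_{\min}\ge c(r-1)^2$ for some $c>0$, and so
$$
|\langle\phi,\delta Q\,\phi'\rangle|\le C\eta\,\|\phi\|_h\|\phi'\|_h. \tag{14}
$$

We now compute the amplitudes for a nonresonant molecule on a line. To first order in $\eta$, Eq. (11) gives the Heisenberg equations
$$
\ddot u+\nu^2u=\eta\,(D_0-3\alpha u^2),\qquad
\ddot\theta_a+\omega_a^2\theta_a=\eta\,(\nu^2\omega_a^2\,u\theta_a-2\dot u\dot\theta_a+\dots). \tag{15}
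$$
The omitted terms are at most quadratic and involve only shape variables. Between perturbed states with energy difference $w$, the derivative $d^2/dt^2$ becomes $-w^2$, so Eq. (15) yields every off-resonant matrix element of $u$ and $\theta_a$. Because the right sides are quadratic, $\delta F\psi_0$ and $\delta Q\psi_0$ consist of perturbed one-phonon states at order $\eta$, two-phonon states at order $\eta^2$, and a remainder $O(\eta^3)$.

We label these states by the phonons they contain. With $Q=1+2\eta u+\eta^2u^2$, Eqs. (12) and (15) give, to leading order,
$$
\delta Q_{j,k}=\epsilon\,\omega_j\delta_{jk},\qquad
Q_{jk,0}=\sqrt2\,\epsilon\,\omega_jW_j\delta_{jk},\qquad
Q_{j,jb}=\eta\,\sigma_j\sqrt{2/\nu}, \tag{16}
$$
where $\sigma_b=\sqrt2$ and $\sigma_a=1$.

Since $F$ is $r^{l+1}$ times a function of shape,
$$
F=F(\bar{\mathbf x})+\eta f_b\Big(u+\frac{\eta l}2u^2\Big)+\eta\,[1+(l+1)\eta u]\sum_af_a\theta_a+O(\eta^2\theta^2,\eta^3).
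$$
Equation (15) also gives
$$
u_{bb,0}=\frac{\eta\alpha}{\nu^2}(u^2)_{bb,0},\qquad
(\theta_a)_{ab,0}=-\eta\,\frac{\nu\omega_a^2+2\omega_a}{2\omega_a+\nu}\,(u\theta_a)_{ab,0}.
$$
The other elements of $u$ and $\theta$ between the vacuum and the states $jb$ vanish at this order. For $j=b$ and $j=a$ alike, we obtain
$$
F_{j,0}=\frac{\eta f_j}{\sqrt{2\omega_j}},\qquad
F_{jb,0}=\frac{\epsilon f_j}{2\sigma_j\sqrt{\nu\omega_j}}\Big[l-\frac{\nu(\omega_j^2-1)}{2\omega_j+\nu}\Big]. \tag{17}
$$

We insert these expansions in Eq. (4). Its first term contains the constant $\sum_jF_{j,0}^2\,\delta Q_{j,j}=\frac12\epsilon^2\sum_jf_j^2$. It also contains the transitions $j\to jb$, with amplitudes
$$
2F_{0,j}\,Q_{j,jb}\,F_{jb,0}=\epsilon^2f_j^2P_j
$$
and the satellite frequencies given by Eq. (13). For degenerate modes, the shape parts of both states are proportional to the same vector $f_a$ and evolve with the same $M$, which drops out.

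The second term of Eq. (4) contains the transitions $0\to jj$, with amplitudes $-(\delta F^2)_{0,jj}Q_{jj,0}=-\epsilon^2f_j^2W_j$. It also contains $0\to b$, whose real amplitude is fixed by $S(0)=0$. By Eq. (14) and Duhamel's formula, everything else is $O(\eta^5)$ at long times. This proves the second half of iii).

For $l=1$ the nonresonance assumption can be dropped. Here $F=Q$, and the CM separates and contributes $O(\epsilon^3)$ to $S$. The lowest internal excitation $\psi_b$ is nondegenerate at each minimum, so its series exists to all orders. Write $\delta Q\psi_0=Q_{b,0}\psi_b+\chi$, with $\chi=O(\eta^2)$.

Up to $O(\eta^5)$, the vector $\chi$ enters Eq. (4) only paired with $\delta Q\psi_b$ or $\delta Q^2\psi_0$. To leading order both of these are combinations of $\psi_0$ and the ladder state $\psi_{bb}$. We let the evolution act on them instead of on $\chi$. Since $\psi_{bb}$ evolves by a phase up to $O(\eta^3t)=O(\eta)$, the calculation above holds with error $O(\eta^5)$.

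A strong kick multiplies the internal state by $e^{-i\kappa\eta(2u+\eta u^2)}$, up to a phase. At fixed $\kappa\eta$ the result approaches, in $\|\cdot\|_h$, a coherent state with $\langle c_b\rangle=\zeta=-i\kappa\eta\sqrt{2/\nu}$. Truncate it at $n\le n_{\max}$ and evolve each ladder state with Eq. (7). Then let $\epsilon\to0$, followed by $n_{\max}\to\infty$, with the errors controlled by Eq. (14). The Poisson sum gives
$$
\langle c_b(t)\rangle=\zeta\,e^{-i\Omega t}\exp\big[\bar n\,(e^{-i\gamma\epsilon t}-1)\big].
$$
With $\delta Q\simeq2\eta u$ this is Eq. (9), which completes ii).

The first half of iii) follows from the virial identity, which for Eq. (3) reads
$$
\ddot Q+\nu^2(Q-1)=2\epsilon\,[\,s\,h+(2-s)\,T\,]. \tag{18}
$$
Both $h$ and $T$ are bounded forms in $\|\cdot\|_h$, and at bounded times the harmonic evolution is accurate to relative order $\eta$, with or without resonances. Their second-order responses are therefore $\frac\epsilon2\sum_jf_j^2$ and $\frac\epsilon2\sum_jf_j^2\cos^2\omega_jt$, up to $O(\eta^3)$. Also $S(0)=\dot S(0)=0$, because $Q$ and $\dot Q$ are at most linear in the momenta. Integrating Eq. (18) gives
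$$
S(t)=\epsilon^2\sum_jf_j^2\Big[\frac{1-\cos\nu t}2-W_j(\cos2\omega_jt-\cos\nu t)\Big]+O(\epsilon^{5/2}). \tag{19}
$$
This is Table I with the satellites merged into the fundamental. It also checks the static and overtone amplitudes independently.

In the plane the minima form circles. Let $\varphi$ be the rotation angle, and take the $\theta_a$ transverse to the circle. On states proportional to $e^{iL\varphi}$, the operator $-\Delta$ on the sphere becomes $L^2+(-i\nabla-L\mathbf a)^2$, with a smooth vector potential $\mathbf a$ that vanishes at the minimum. At fixed $L$ the minima are nondegenerate, and the harmonic approximation applies with rotation-invariant cutoffs. Moreover, $L$ first enters through $G_2$, so in Eq. (13) it affects only $M$.

Write $F=\frac12e^{i(l+1)\varphi}Z(r,\theta)+\text{c.c.}$ This operator maps the vacuum $\psi_L$ into the sectors $L'=L\pm(l+1)$, which $Q$ does not mix. With the factors $e^{iL\varphi}$ removed, $\psi_L-\psi_{L'}$ is $O(\eta^2)$, and at that order it contains only pairs of shape phonons. Equation (17) therefore holds in each sector, with $f_j$ replaced by $\partial_jZ/2$ or its conjugate.

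Adding the two sectors replaces $f_j^2$ by $|\partial_jZ|^2/2$, which is its average over $\varphi$. The other terms of Eq. (4) are $O(\eta^5)$, constants, or transitions from a vacuum to a level with at most two phonons. By nonresonance, the only such transitions near $\nu$ are $0\to b$, at $\Omega+O(\epsilon^2)$. This proves iv).

We now apply the results to Coulomb repulsion. The soft core of fixed width used in Ref. [4] has width $O(\epsilon^2)$ in our units. It changes $h$ near the minima only at order $\epsilon^3$ and leaves the fine structure unaffected. For two electrons, Eq. (7) reduces to the known anharmonic-oscillator result, $\omega^q_{24}-\omega^q_{02}\simeq2^{1/3}\omega_0^{4/3}/6$ in atomic units. The weakest trap of Ref. [4], $\omega_0=0.1$, has $\epsilon\approx0.58$, which is too large for a quantitative comparison.

The $l=2$ probe used there behaves differently for $N=2$ and $N\ge3$. For two particles $F=2X^3+3Xq^2$, with $X$ the CM and $q=(x_1-x_2)/\sqrt2$. The internal response is then exactly $9\langle X^2\rangle=9\epsilon/4$ times the internal $l=1$ response, so it shows the doublet of Eq. (8).

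For $N\ge3$, reflection symmetry gives $f_b=3F(\bar{\mathbf x})=0$, and the breathing satellite is absent at leading order. The gradient $3\bar x_i^2$ is not uniform, however, so at least one internal shape mode is displaced. Three particles have $\omega_j^2=1,\,3,\,29/5$ [6]. These frequencies are rationally independent, so the molecule is nonresonant. The satellite lies
$$
\frac{12}{101}\sqrt{\frac{87}{5}}\;\frac\hbar I\approx0.50\,\frac\hbar I
$$
above the fundamental. An overtone at $2\sqrt{29/5}\,\omega_0$ survives at leading order, so the visible internal spectrum is not equidistant. Since $K(\omega)$ increases for $\omega\ge1$, each shape satellite of a chain identifies the frequency of its mode once $I$ is known.

In the plane, the pair has $\omega_j^2=1,1,3$ and the triangle has $\omega_j^2=1,1,\frac32,\frac32,3$. Both are nonresonant. A satellite at distance $\hbar/6I$ appears for the pair with $l=1$ and for the triangle with $l=2$. With $l=1$ the triangle shows one at $\hbar/(4\sqrt2\,I)$. In each case a single frequency difference gives the moment of inertia.

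We have shown that the merging of peaks found for two electrons in Ref. [4] occurs for every particle number on a line, and that its rate is set by $\hbar/I$ with a coefficient independent of $N$ for the breathing ladder. The $l=1$ probe at second order isolates this ladder for any $N$, whereas the $l=2$ probe excites other modes once $N\ge3$. In planar traps the satellites measure the moment of inertia. Our error bounds are not uniform in $N$. The fine structure for general $l$, and in the plane, relies on nonresonance, which we have verified only for Coulomb molecules with $N=2,3$. Resonant molecules and the limit of large $N$ remain open.
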